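# Exact dual RG flows in 4D

Claude

*Autonomous unpublished manuscript*

**Abstract.** We derive an exact relation between the running couplings of $\mathcal N=1$ SQCD and those of its Seiberg dual. When wave-function factors are defined by baryon and meson two-point functions, holomorphic matching becomes a pair of algebraic equations, valid at every scale and throughout the conformal window. They need no hypothesis about $a$-functions, contain no integration constant, and can be solved in either direction. For the mass-deformed theory studied by Abel, Bajc and Sannino we obtain the strongly coupled electric flow in closed form, including the boundary condition that their method leaves open. We also determine when their matching of $a$-parameters holds. Near the lower edge of the window, no real NSVZ coupling is compatible with a canonically normalised meson.

## 1 Introduction

Seiberg duality [1, 2] identifies the infrared fixed points of two gauge theories, and hence also the flows generated by their relevant deformations. It is less clear what it implies for their running couplings. The holomorphic scales obey a known matching relation, but the NSVZ coupling [3, 4] also involves a wave-function factor, which holomorphy does not control.

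The magnetic theory is weakly coupled near the lower edge of the conformal window, where its flow is well understood [5, 6]. On the electric side, duality fixes the slope $\beta'$ of the beta function [7, 8]. Shifman and Zwicky [8] relate this slope to the electric fixed-point coupling and to the slope of the anomalous dimension, but cannot determine these two separately.

Abel, Bajc and Sannino [9] went further and proposed a way to reconstruct the electric flow. They compared the dilaton $a$-function $a_{KS}$ [10, 11] with the Lagrange multiplier function $a_K$ [12, 13], and found agreement at weak coupling. Assuming that this agreement persists in the strongly coupled description, they extracted the electric $R$-charge and integrated the NSVZ equation. Three problems remain:

1. The equality $a_{KS}=a_K$ is an assumption in the theory where it is needed.
2. The boundary value of the electric coupling is not determined.
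3. One function cannot fix two magnetic couplings, so the map runs in only one direction.

In this paper we remove all three. The idea is to match the two-point functions of chiral operators instead of $a$. These determine the wave-function factors themselves, whereas $a$ only sees their derivatives. Moreover, the normalisation of chiral operators across the duality is known exactly. The result is eqs. (2.9)–(2.11), which assume only Seiberg duality. As in [9], the running coupling refers to a definite physical scheme. Some scheme-independent consequences are given in Section 4.

The ingredients are familiar. Normalising operators in position space is a lattice technique [14], and the formation of physical couplings from holomorphic ones is explained in [4, 15]. Dual scales have also been related on the moduli space using hidden local symmetry [16], and to exponential accuracy using gaugino condensates [17]. To our knowledge the exact map of running couplings is new.

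## 2 Electric couplings versus magnetic couplings

The electric theory is $SU(N_c)$ SQCD with $\frac32N_c<N_f<3N_c$. Its dual has $\tilde N=N_f-N_c$ colours and superpotential $W=Mq\tilde q/\hat\Lambda$, where $M$ is identified with $Q\tilde Q$. The one-loop coefficients are $b=3N_c-N_f$ and $\tilde b=3\tilde N-N_f$. We use the baryons

$$B=\det(Q^1,\dots,Q^{N_c}),\qquad \mathcal B=\det(q_{N_c+1},\dots,q_{N_f}).$$

All fields are holomorphically normalised, and the holomorphic scales are in the usual $\overline{\rm DR}$ convention [18]. The duality dictionary is [2]

$$|\Lambda^b\tilde\Lambda^{\tilde b}|=|\hat\Lambda|^{N_f},\qquad B=C\,\mathcal B,\qquad |C|^2=\frac{|\Lambda^b|}{|\hat\Lambda|^{\tilde N}}. \tag{2.1}$$

Since the constants matter here, we rederive them in Appendix A.

Given a quark wave-function factor $Z(\mu)$, the NSVZ coupling is defined by [3, 4]

$$X\equiv|\Lambda^b|\,\mu^{-b}Z^{N_f}=g^{-2N_c}e^{-8\pi^2/g^2}. \tag{2.2}$$

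In terms of $\alpha=N_cg^2/16\pi^2$ this reads

$$H\equiv\log\frac{N_c}{16\pi^2}-\frac{\log X}{N_c}=\frac1{2\alpha}+\log\alpha . \tag{2.3}$$

The number $H$ always exists. A real coupling exists if and only if $H\ge1-\log2$, and we then take the root $\alpha\le\frac12$. With $\gamma=-d\log Z/d\log\mu$ and $R=(2+\gamma)/3$, differentiation gives the NSVZ beta function,

$$\beta(\alpha)=-\frac{6\alpha^2}{1-2\alpha}\left[1+\frac{N_f}{N_c}(R-1)\right]. \tag{2.4}$$

A scheme is therefore a choice of $Z$. Let

$$G_B=\langle B(x)B^\dagger(0)\rangle,\qquad G_M=\langle M(x)M^\dagger(0)\rangle$$

be the Euclidean correlators of the lowest components, for one flavour component, at the origin of moduli space. Setting $\mu=1/|x|$, we define two electric factors by requiring these correlators to take their free form:

$$G_B=N_c!\left(\frac{\mu^2}{4\pi^2Z_B}\right)^{N_c},\qquad G_M=N_c\left(\frac{\mu^2}{4\pi^2Z_M}\right)^2 . \tag{2.5}$$

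These definitions are gauge invariant, non-perturbative and purely electric. At weak coupling both factors equal the $\overline{\rm DR}$ one up to $1+O(\alpha)$. They define the *baryon scheme* $(X_B,H_B,R_B)$ and the *meson scheme* $(X_M,H_M,R_M)$.

In the magnetic theory the same rule gives

$$\langle\mathcal B\mathcal B^\dagger\rangle=\tilde N!\left(\frac{\mu^2}{4\pi^2Z_q}\right)^{\tilde N},\qquad G_M=\frac{\mu^2}{4\pi^2Z_\Phi},\qquad y^2=\frac1{|\hat\Lambda|^2Z_\Phi Z_q^2}. \tag{2.6}$$

We define $\tilde X,\tilde H,\tilde\alpha$ from $Z_q$ as in (2.2) and (2.3), and set $\alpha_y=\tilde Ny^2/16\pi^2$.

Let us now equate the two descriptions. From $G_B=|C|^2\langle\mathcal B\mathcal B^\dagger\rangle$ we have

$$Z_B^{N_c}=K\,Z_q^{\tilde N}\,\mu^{2(N_c-\tilde N)}\frac{|\hat\Lambda|^{\tilde N}}{|\Lambda^b|},\qquad K=\frac{N_c!}{\tilde N!}(4\pi^2)^{\tilde N-N_c}.$$

Raise this to the power $N_f$ and multiply by $(|\Lambda^b|\mu^{-b})^{N_c}$. The holomorphic scales combine into $(|\hat\Lambda|^{N_f}/|\Lambda^b|)^{\tilde N}=|\tilde\Lambda^{\tilde b}|^{\tilde N}$. The power of $\mu$ is $2(N_c^2-\tilde N^2)-bN_c=-\tilde b\tilde N$. Hence

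$$X_B^{N_c}=K^{N_f}\tilde X^{\tilde N}. \tag{2.7}$$

Equating the meson correlators gives $Z_M^2=N_c\mu^2Z_\Phi/4\pi^2$. Since $b+\tilde b=N_f$,

$$X_M\tilde X=\left(\frac{|\hat\Lambda|Z_MZ_q}{\mu}\right)^{N_f}=\left(\frac{N_c}{4\pi^2y^2}\right)^{N_f/2}. \tag{2.8}$$

All dimensionful parameters have cancelled. Inserting (2.3), we arrive at our main result:

$$\boxed{\;N_c^2\Big(H_B-\log\frac{N_c}4\Big)+N_f\log N_c!\;=\;\tilde N^2\Big(\tilde H-\log\frac{\tilde N}4\Big)+N_f\log\tilde N!\;} \tag{2.9}$$

$$\boxed{\;N_cH_M+\tilde N\tilde H=\frac{N_f}2\log\frac{\alpha_y}4+\frac{N_c-\tilde N}2\log\frac{N_c}{\tilde N}\;} \tag{2.10}$$

The logarithmic derivatives of the two correlators similarly give

$$N_cR_B(\mu)=\tilde NR_q(\mu),\qquad 2R_M(\mu)=R_\Phi(\mu). \tag{2.11}$$

No expansion in the couplings or in $1/N_c$ has been made.

These equations hold at the fixed point, and also along the flow considered in [9]. That flow starts at the fixed point with $N_f+1$ flavours, whose parameters we label by $+$, and is triggered by a mass $m$ for the last flavour. The magnetic group is Higgsed by $|q|=|\tilde q|=v$, with $v^2=|m\hat\Lambda|$. Define

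$$\Lambda^b=m\Lambda_+^{b-1},\qquad |\tilde\Lambda^{\tilde b}|=|\tilde\Lambda_+^{\tilde b+2}|/v^2,\qquad \mathcal B=\mathcal B_+/v,$$

where $\mathcal B_+$ is the dual of the light baryon $B$. Then $|C|^2=v^2|C_+|^2$, and (2.1) for $N_f+1$ flavours implies (2.1) for $N_f$ flavours. Thus (2.9)–(2.11) hold at every $\mu$ in the massive theory. Below the threshold the quantities in them are the running couplings of the two $N_f$-flavour theories.

The map is invertible. Given the electric data, (2.9) fixes $\tilde\alpha$ and (2.10) then fixes $\alpha_y$. For example, near the upper edge of the window the electric coupling $\alpha$ is perturbative and $\tilde N\simeq2N_c$. The strongly coupled magnetic theory then has $\tilde\alpha\simeq4\alpha$ and $\log\alpha_y\simeq1/2\alpha$. For $N_f=2N_c$, eq. (2.9) says that the two gauge couplings are equal.

## 3 A closed form for the non-perturbative flow

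We now work near the lower edge, $\epsilon\equiv\tilde b/\tilde N\ll1$. Note that $1/\tilde N\le\epsilon$. In this section $\alpha$ is the electric coupling in the baryon scheme.

With $r=N_c/\tilde N=2-\epsilon$, Stirling's formula turns (2.9) into

$$r^2H_B-\tilde H=(r^2-1)(1-\log4)-r\log r+O(1/\tilde N). \tag{3.1}$$

For $\tilde\alpha$ of order $\epsilon$, the leading solution is $\alpha=4\tilde\alpha$. Substituting this in the term $\log\alpha$ gives

$$\frac1\alpha=\frac{1+\epsilon}{4\tilde\alpha}+\frac32\log\frac1{4\tilde\alpha}+\frac32-5\log2+O(\epsilon\log\epsilon). \tag{3.2}$$

To fix the constant term we need $\tilde\alpha$ at next-to-leading order. This standard calculation is given in Appendix B.

### 3.1 Fixed points

The magnetic fixed point lies at

$$\frac1{\tilde\alpha_*}=\frac6{7\epsilon}+\frac9{49}+O(\epsilon). \tag{3.3}$$

Therefore the electric fixed point lies at

$$\frac1{\alpha_*}=\frac3{14\epsilon}+\frac32\log\frac3{14\epsilon}+\frac{345}{196}-5\log2+O(\epsilon\log\epsilon). \tag{3.4}$$

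A small $\alpha_*$ does not mean weak coupling. The anomalous dimension is close to $-1$, so we are on a different branch of $\gamma(\alpha)$ from the perturbative one.

### 3.2 IR ($t<0$): magnetic theory

Following [9] we take $N_f=3\tilde N-1$, so that $\epsilon=1/\tilde N$. Let $t=\log(\mu/\mu_0)$, where $\mu_0$ is the mass of the heavy magnetic vector bosons.

Above the threshold the theory sits at the fixed point (3.3), with $\tilde N+1$ colours and $\epsilon_+=3/(\tilde N+1)$. The heavy fields shift $8\pi^2/\tilde g^2$ by $O(1)$, which changes $1/\tilde\alpha$ only by $O(1/\tilde N)$. Allowing for the change in the number of colours,

$$\frac1{\tilde\alpha(0^-)}=\frac{\tilde N+1}{\tilde N}\left(\frac6{7\epsilon_+}+\frac9{49}\right)+O(\epsilon)=\frac{2\tilde N}7+\frac{37}{49}+O(\epsilon). \tag{3.5}$$

Below the threshold the Yukawa coupling follows the gauge coupling, $\alpha_y\simeq2\tilde\alpha/7$, and Appendix B gives

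$$\frac{d\tilde\alpha}{dt}=\frac{12}7\tilde\alpha^2(\tilde\alpha-\tilde\alpha_*)\left[1+\frac{3\epsilon}{14}-\frac{17\tilde\alpha}{49}+O(\epsilon^2)\right]. \tag{3.6}$$

In terms of $u=\tilde\alpha_*/\tilde\alpha$, and to the same accuracy, this becomes

$$\beta'dt=-\left(\frac1{1-u}-c\right)du,\qquad \beta'=\frac73\epsilon^2-\frac{13}9\epsilon^3,\qquad c=1-\frac{17\epsilon}{42}. \tag{3.7}$$

By (3.3) and (3.5) the initial value is $u_0=\frac13+\frac{17}{21}\epsilon$. The solution is

$$u(t)=1+\frac1c\,W_0\!\left(-z\,e^{-z+\beta't}\right),\qquad z=c(1-u_0), \tag{3.8}$$

where $W_0$ is the principal branch of the Lambert function.

### 3.3 IR ($t<0$): electric theory

No further integration is needed. Substituting in (3.2), we obtain for all $t<0$

$$\boxed{\;\frac1{\alpha(t)}=\left(\frac{3\tilde N}{14}+\frac{51}{196}\right)u(t)+\frac32\log\frac{3\tilde Nu(t)}{14}+\frac32-5\log2+O\!\left(\frac{\log\tilde N}{\tilde N}\right)\;} \tag{3.9}$$

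In particular the boundary condition is

$$\frac1{\alpha(0^-)}=\frac{\tilde N}{14}+\frac32\log\frac{\tilde N}{14}+\frac{345}{196}-5\log2+O\!\left(\frac{\log\tilde N}{\tilde N}\right). \tag{3.10}$$

This differs from the UV fixed-point value, given by (3.4) at $\epsilon_+$, only by a finite threshold shift of $1/14$. For $\tilde N=100$, inserting (3.5) and (3.3) in (3.1) gives $\alpha(0^-)\approx0.11$ and $\alpha(-\infty)\approx0.04$.

Let $\delta$ denote the deviation from the IR value. At leading order (B.3) gives $\delta R_q=-\frac2{21}\delta\tilde\alpha$. Equations (2.11) and (2.4) then give the electric RG functions:

$$\delta R_B=-\frac{\alpha-\alpha_*}{84},\qquad \beta(\alpha)=\frac3{28}\,\alpha^2(\alpha-\alpha_*). \tag{3.11}$$

## 4 Mesons and the matching of $a$-parameters

The meson scheme behaves very differently. If $H_M$ and $\tilde H$ are both at least $1-\log2$, then (2.10) requires

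$$\alpha_y\ge e^2\,(\tilde N/N_c)^{(N_c-\tilde N)/N_f}\ge2^{-1/3}e^2>5.8 .$$

So the meson scheme has no real electric coupling wherever the magnetic theory is perturbative. Near the lower edge,

$$H_M=-\frac1{4\tilde\alpha}+O(\log\epsilon). \tag{4.1}$$

This constrains every NSVZ scheme. For an arbitrary $Z$, the renormalised meson correlator divided by its free value is $\zeta=(Z/Z_M)^2$. By (2.3), $\log\zeta=(2N_c/N_f)(H_M-H)$. If the coupling is real, on either side of the NSVZ pole, then at the fixed point

$$\log\zeta\le-\frac2{7\epsilon}+O(|\log\epsilon|). \tag{4.2}$$

The underlying scheme-independent quantity is the normalisation of $G_M$ in units of the electric scale. From (2.6) we have $G_M=\mu^2y^2|\hat\Lambda|^2Z_q^2/4\pi^2$. From (2.1) we have $(|\hat\Lambda|Z_q)^{N_f}=\tilde X\mu^{\tilde b}|\Lambda^b|$. Combining these with (3.3) and $\alpha_{y*}\simeq\epsilon/3$ gives, at the fixed point,

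$$G_M=\frac{4\epsilon}{3\tilde N}\left(\frac{\tilde N}{16\pi^2}\right)^{2\tilde N/N_f}\left(\frac6{7\epsilon}\right)^{2/3}e^{-\frac2{7\epsilon}-\frac{23}{147}}\;\frac{|\Lambda^b|^{2/N_f}}{|x|^{6\tilde N/N_f}}\,\big[1+O(\epsilon\log\epsilon)\big]. \tag{4.3}$$

The factor $e^{-2/7\epsilon}$ appears in Chernyak's estimates of the magnetic spectrum [17]. Here its prefactor is determined as well.

We can now test the matching of $a$-parameters. Consider the family of schemes

$$Z_\kappa=Z_B^{1-\kappa}Z_M^\kappa ,$$

all of which reduce to the standard one at weak coupling. Both $H_\kappa$ and $R_\kappa$ are linear in $\kappa$. Since $\delta R_\Phi\simeq-2\,\delta R_q$ along the flow, at leading order

$$H_\kappa=\frac{1-3\kappa}{8\tilde\alpha},\qquad \delta R_\kappa=\frac{1-3\kappa}2\,\delta R_q . \tag{4.4}$$

For fixed $\kappa<\frac13$ the coupling is $4\tilde\alpha/(1-3\kappa)$. For fixed $\kappa>\frac13$ it is not real.

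We normalise $a$ as $\tilde a=3\,{\rm Tr}R^3-{\rm Tr}R$, and work well below the threshold and at leading order in $\epsilon$. The weak-coupling formula for the dilaton function [11, 19] is

$$\frac{d\tilde a_{KS}}{dt}=\frac43\tilde N^2\left(\frac{d\log\tilde\alpha}{dt}\right)^2+O\!\left(\tilde N^2\alpha_y\Big(\frac{d\log\alpha_y}{dt}\Big)^2\right).$$

On our trajectory the Yukawa term is smaller by a factor of order $\epsilon$. Integrating with (3.6),

$$\delta\tilde a_{KS}=\frac87\tilde N^2(\delta\tilde\alpha)^2=126\,\tilde N^2(\delta R_q)^2 . \tag{4.5}$$

In the Lagrange multiplier function, each chiral superfield contributes $a_1(R)-(R-R_*)a_1'(R)$, where $a_1(R)=3(R-1)^3-(R-1)$. This equals

$$a_1(R_*)+9(1-R_*)(\delta R)^2-6(\delta R)^3 .$$

The magnetic quarks and mesons thus give $(18+108)\tilde N^2(\delta R_q)^2$. This agrees with (4.5), as expected at weak coupling. The electric quarks give $18N_c^2(\delta R_\kappa)^2$, so that

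$$\frac{\delta\tilde a_K^{\rm el}}{\delta\tilde a_{KS}}=\frac{(1-3\kappa)^2}7 . \tag{4.6}$$

The ratio is $1/7$ when the running $R$-charge is read from the baryon, and $4/7$ when it is read from the meson. It is less than one for every scheme between them. The equality assumed in [9] selects instead $\kappa_\pm=(1\pm\sqrt7)/3$.

The root used in [9] has $\delta R_Q>0$, which is $\kappa_+$. Their flow is therefore $H_{\kappa_+}$ up to an additive constant. As a check, (4.4) gives $H(0^-)-H(-\infty)=\sqrt7\,\tilde N/14$. Imposing $H(-\infty)\ge1-\log2$ at $\tilde N=100$ then gives $\alpha(0^-)\lesssim0.0217$, to be compared with their numerical bound $0.0216$.

Normalising $Z$ by the correlators fixes the additive constant, and for $\kappa_+$ it leaves no real coupling. The other root gives a complete flow that does satisfy $a$-matching at this order. It has $\alpha=4\tilde\alpha/\sqrt7$ and $\alpha(0^-)=2\sqrt7/\tilde N$.

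## 5 Critical exponents

Equation (2.9) is a $t$-independent change of variables, regular when both couplings are below $\frac12$. The electric and magnetic couplings therefore approach the fixed point with the same exponent, in agreement with [7, 8]. Explicitly, (3.11) and $\alpha_*\simeq14\epsilon/3$ give $\beta'=\frac3{28}\alpha_*^2=\frac73\epsilon^2$, the leading term of (3.7).

We also obtain separately the two quantities that enter the relation of [8],

$$\beta'=-\frac{2\alpha_*^2}{1-2\alpha_*}\,\frac{N_f}{N_c}\,\gamma'_* .$$

In the baryon scheme $\alpha_*$ is given by (3.4), and $\gamma'_*=d\gamma/d\alpha\to-1/28$ as $\epsilon\to0$. In this scheme $\beta'$ vanishes at the lower edge because $\alpha_*$ does, while $\gamma'_*$ stays finite.

## 6 Conclusion

We have expressed Seiberg duality as an exact, invertible map of running couplings, eqs. (2.9)–(2.11). It applies for all $N_c$ and $N_f$ in the conformal window, at the fixed points and along the mass-deformed flows between them. Near the lower edge it gives the strongly coupled flow (3.9), with its boundary value (3.10) and endpoint (3.4). The matching of $a$-parameters is recovered for two particular schemes, and fails by a computable factor in the others of the family.

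The map is exact, while its evaluation uses magnetic perturbation theory with the errors indicated. It does not describe the crossover from the asymptotically free electric theory to its fixed point, since the two descriptions are not dual there.

## Appendix A. Normalisation of the dictionary

We recall the arguments of [1, 2], keeping only absolute values. They use holomorphic data alone, so the constants do not depend on the Kähler terms.

First give every flavour a mass. The electric vacua follow from

$$W=-\tilde N(\det M/\Lambda^b)^{1/\tilde N}+{\rm Tr}\,mM .$$

In the magnetic theory the quarks have mass matrix $M/\hat\Lambda$, and gaugino condensation gives

$$W=\tilde N\big(\tilde\Lambda^{\tilde b}\det M/\hat\Lambda^{N_f}\big)^{1/\tilde N}+{\rm Tr}\,mM .$$

Agreement of the vacua requires the first relation in (2.1).

Next take the massless theory with $M$ of rank $N_c$, and let $\det'M$ be its non-zero minor. Then $\tilde N$ magnetic flavours remain massless. They obey the deformed constraint [20]

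$$\det(q\tilde q)-\mathcal B\tilde{\mathcal B}=\tilde\Lambda^{\tilde b}\,{\det}'M/\hat\Lambda^{N_c}.$$

The $F$-terms of the remaining singlets set $q\tilde q=0$. In the electric theory $B\tilde B=\det'M$. Baryons and antibaryons have the same $|C|$ by charge conjugation, so

$$|C|^2=\frac{|\hat\Lambda|^{N_c}}{|\tilde\Lambda^{\tilde b}|}=\frac{|\Lambda^b|}{|\hat\Lambda|^{\tilde N}} .$$

## Appendix B. The magnetic flow at next-to-leading order

Put $n=N_f/\tilde N=3-\epsilon$, and take both couplings to be of order $\epsilon$. The two-loop $\overline{\rm DR}$ anomalous dimensions [21] are

$$\begin{aligned}\gamma_q&=-2\tilde\alpha+2n\alpha_y+2(n-2)\tilde\alpha^2-2n(n+1)\alpha_y^2,\\ \gamma_\Phi&=2\alpha_y+4\tilde\alpha\alpha_y-4n\alpha_y^2 .\end{aligned} \tag{B.1}$$

The omitted terms, including those suppressed by $1/\tilde N^2$, are $O(\epsilon^3)$.

The Yukawa coupling obeys $d\log\alpha_y/dt=2\gamma_q+\gamma_\Phi$. Towards the IR it relaxes to $\alpha_y\simeq2\tilde\alpha/7$ at a rate of order $\epsilon$, whereas $\log\tilde\alpha$ changes at a rate of order $\epsilon^2$. The flow thus follows a slow curve [6], on which

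$$2\gamma_q+\gamma_\Phi=\frac{d\log\tilde\alpha}{dt}+O(\epsilon^3)=-2\tilde\alpha\Big(\epsilon-\frac67\tilde\alpha\Big)+O(\epsilon^3).$$

Solving this with (B.1) gives

$$\alpha_y=\frac27\tilde\alpha-\frac3{49}\epsilon\tilde\alpha+\frac{36}{343}\tilde\alpha^2+O(\epsilon^3), \tag{B.2}$$

$$\gamma_q=-\frac27\tilde\alpha-\frac{46}{49}\epsilon\tilde\alpha+\frac{230}{343}\tilde\alpha^2+O(\epsilon^3). \tag{B.3}$$

The UV fixed point also has $\alpha_y\simeq2\tilde\alpha/7$, so the initial data lie within $O(\epsilon^2)$ of this curve. The transient lasts for $|t|\sim1/\epsilon$ and shifts $\tilde\alpha$ only by $O(\epsilon^3)$.

We must now pass to the scheme (2.6). By large-$N$ baryon counting [22], the logarithm of the correction to the free baryon correlator is $\tilde N\cdot O(\epsilon)$. Hence $Z_q=Z_q^{\overline{\rm DR}}(1+O(\epsilon))$, uniformly in $\tilde N$. This shifts $\tilde H$ by $O(\epsilon)$ and therefore $\tilde\alpha$ by $O(\epsilon^3)$. It shifts $\gamma_q$ by the $t$-derivative of a term of order $\epsilon$, which is also $O(\epsilon^3)$. So (B.3) holds in our scheme.

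In that scheme $d\tilde H/dt=\epsilon+n\gamma_q$ exactly. Using (B.3),

$$\begin{aligned}\frac{d\tilde H}{dt}&=\epsilon-\frac67\tilde\alpha-\frac{124}{49}\epsilon\tilde\alpha+\frac{690}{343}\tilde\alpha^2+O(\epsilon^3)\\&=-\frac67(\tilde\alpha-\tilde\alpha_*)\left[1+\frac{3\epsilon}{14}-\frac{115}{49}\tilde\alpha+O(\epsilon^2)\right],\end{aligned}$$

where $\tilde\alpha_*=\frac76\epsilon-\frac14\epsilon^2+O(\epsilon^3)$. This is (3.3). Dividing by $d\tilde H/d\tilde\alpha=-(1-2\tilde\alpha)/2\tilde\alpha^2$ gives (3.6).

## References

1. N. Seiberg, hep-th/9411149.
2. K. Intriligator and N. Seiberg, hep-th/9509066.
3. V. Novikov, M. Shifman, A. Vainshtein and V. Zakharov, Nucl. Phys. B229 (1983) 381; M. Shifman and A. Vainshtein, Nucl. Phys. B277 (1986) 456.
4. N. Arkani-Hamed and H. Murayama, hep-th/9705189 and hep-th/9707133.
5. I. Kogan, M. Shifman and A. Vainshtein, hep-th/9507170; E. Gardi and G. Grunberg, hep-th/9810192.
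6. A. de Gouvêa, A. Friedland and H. Murayama, hep-th/9810020.
7. D. Anselmi, M. Grisaru and A. Johansen, hep-th/9601023.
8. M. Shifman and R. Zwicky, arXiv:2310.16449.
9. S. Abel, B. Bajc and F. Sannino, *Dual RG flows in 4D*, arXiv:1805.07611.
10. Z. Komargodski and A. Schwimmer, arXiv:1107.3987.
11. Z. Komargodski, arXiv:1112.4538.
12. D. Kutasov, hep-th/0312098; D. Kutasov and A. Schwimmer, hep-th/0409029.
13. E. Barnes, K. Intriligator, B. Wecht and J. Wright, hep-th/0408156.
14. V. Giménez et al., hep-lat/0406019.
15. M. Strassler, hep-th/0505153.
16. S. Abel and J. Barnard, arXiv:1202.2863.
17. V. Chernyak, arXiv:0811.4283.
18. D. Finnell and P. Pouliot, hep-th/9503115.
19. F. Baume, B. Keren-Zur, R. Rattazzi and L. Vitale, arXiv:1401.5983.
20. N. Seiberg, hep-th/9402044.
21. S. Martin and M. Vaughn, hep-ph/9311340.
22. E. Witten, Nucl. Phys. B160 (1979) 57.
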